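\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\A{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tX}{\tilde X}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[A metric approach to foliations with vanishing Chern classes]
{A metric approach to foliations\\ with vanishing Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pereira and Touzet showed that a foliation with $c_1=c_2=0$ on a non-uniruled projective manifold splits off a Euclidean factor of the universal covering and, on a finite \'etale covering, is tangent to a meromorphic fibration by Abelian varieties. We give a direct proof, with no Shafarevich maps and no non-abelian Hodge theory. The foliation is parallel for some K\"ahler metric, and when it is maximal the topological closures of its leaves are already the fibers. In particular the fibration can be taken to be a morphism.
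\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The classical proof that a compact K\"ahler manifold with $c_1=c_2=0$ is covered by a torus has two steps. A Monge--Amp\`ere equation produces a flat metric, and Bieberbach's theorem describes the fundamental group. The purpose of this paper is to prove the foliated version of this statement, due to Pereira and Touzet \cite{PT}, by following the same plan.

Manifolds are connected and Chern classes are taken in real cohomology. A foliation $\F$ on $X$ is given by a saturated involutive subsheaf $T\F\subset TX$, and it is smooth when $T\F$ is a subbundle. We write $\pi:\tX\to X$ for the universal covering and $\Gamma$ for its group.

\subsection{Previous results}

\subsubsection{The approach through the monodromy}
The proof of the structure theorem in \cite{PT} studies the unitary representation of $\Gamma$ which defines $T\F$. Its semi-simple part is handled by Shafarevich maps, by Zuo's theorem \cite{Zuo} that their targets are of general type, and by measure hyperbolicity. Its solvable part is handled by the theorem of \cite{LPT} that $\det T\F$ is torsion. This makes $T\F$ trivial on the fibers of a fibration, where Lieberman's theorem \cite{Lieberman} applies. The depth of the argument lies in the quoted results: Zuo's theorem rests on harmonic maps to symmetric spaces and to Bruhat--Tits buildings, and the torsion theorem on Simpson's work on jumping loci. An extension to smooth numerically flat foliations on compact K\"ahler manifolds is given in \cite[Theorem 1.1]{DPPT}. To our knowledge it also depends on the structure theory of linear representations of $\Gamma$.

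\subsubsection{Semi-negative Ricci curvature}
The closest precedent for our method is \cite[\S 4]{Touzet}, which builds on \cite{Nadel,WZ}. There $c_1(X)$ is assumed to contain a smooth semi-negative form, so that Yau's theorem and Bochner's formula make $\F$ parallel. One then takes the closure of $\Gamma$ in the isometry group of the transverse factor and, following Nadel, regards an abelian ideal of its Lie algebra as a flat bundle mapping to $TX$. This produces closed leaves when $c_1(X)^{\operatorname{codim}\F}\ne0$, and a foliation with closed leaves containing $\F$ in codimension at most two.

Two steps are needed to make this method work in general. We must construct the metric with no curvature assumption (Section \ref{S:metric}), and we must show that the closures of the leaves are complex submanifolds (Proposition \ref{P:complex}). We have not found either step in the literature.

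\subsection{Splitting of the universal covering}
Section \ref{S:split} proves the splitting theorem of \cite{PT}. The ideas in that section come from \cite{Demailly,LPT,PT,DPPT}. We give the proofs because they are short and because they supply an invariant measure, which is the starting point for the rest.

\begin{THM}\label{T:1}
Let $X$ be a non-uniruled projective manifold and $\F$ a foliation of dimension $r$ on $X$ with $c_1(T\F)=c_2(T\F)=0$. Then $\F$ is smooth, $TX=T\F\oplus T\F^\perp$ for a smooth foliation $\F^\perp$, and $\tX\simeq\C^r\times Y$ in such a way that $\F$ and $\F^\perp$ lift to the foliations by copies of $\C^r$ and of $Y$.
\end{THM}

\subsection{An invariant metric}
In Section \ref{S:metric} we solve the Monge--Amp\`ere equation for the invariant measure and deduce that the splitting is isometric.

\begin{THM}\label{T:2}
In the situation of Theorem \ref{T:1}, some K\"ahler metric on $X$ lifts to the product of a Euclidean metric on $\C^r$ and a K\"ahler metric on $Y$.
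\end{THM}

\subsection{Structure theorem}
The main result is proved in Section \ref{S:structure}.

\begin{THM}\label{T:3}
Let $X$ and $\F$ be as in Theorem \ref{T:1}. After replacing $X$ by a finite \'etale covering, there is an equidimensional morphism $f:X\to B$ onto a normal projective variety whose fibers, with their reduced structure, are Abelian varieties. The foliation $\F$ is tangent to the fibers and is linear on each of them.
\end{THM}

It follows that on this covering the Zariski closure of every leaf is an Abelian variety. The structure theorem of \cite{PT} is the same statement for a meromorphic fibration and its general fiber. Non-uniruledness is a standing assumption there, and a vector field with isolated zeros on $\P^2$ shows that it is needed.

We share with \cite{PT} the two inputs which make $T\F$ hermitian flat, recalled in Theorem \ref{T:inputs}. Beyond these and textbook material, we use Ko\l odziej's solution of the Monge--Amp\`ere equation (Theorem \ref{T:MA}) and the classical results of Zassenhaus, Bieberbach and Selberg on discrete groups. No result about foliations with trivial canonical class is assumed.

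\section{Flatness and splitting}\label{S:split}

From now on $X$ is a non-uniruled projective manifold of dimension $n$, and $\omega_0$ is a K\"ahler form representing an ample class.

\begin{thm}\label{T:inputs}
\begin{enumerate}
\item For every saturated subsheaf $D\subset TX$ the line bundle $(\det D)^*$ is pseudo-effective. In particular $KX$ is pseudo-effective \cite{BDPP,CPet,CPaun}.
\item A polystable vector bundle on $X$ with $c_1=c_2=0$ is hermitian flat \cite{Donaldson}.
\end{enumerate}
\end{thm}

\subsection{Multivector fields}
A singular metric with semi-positive curvature on $KX$ is the same thing as a measure on $X$ of the local form
\[
\mu=i^{n^2}e^{\varphi}\,\Omega\wedge\overline\Omega ,
\]
with $\Omega$ a generator of $KX$ and $\varphi\not\equiv-\infty$ plurisubharmonic. We fix one, normalized by $\mu(X)=\int_X\omega_0^n$. Its density is bounded and almost everywhere positive.

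The first part of the next lemma is the computation behind \cite{Demailly}. For the second compare \cite[\S 5]{LPT} and \cite[\S 3]{DPPT}.

\begin{lemma}\label{L:multi}
Let $N$ be a hermitian flat line bundle, $p\ge1$, and let $v$ be a non-zero holomorphic section of $\bigwedge^pTX\otimes N$.
\begin{enumerate}
\item The $N$-valued current $\iota_v\mu$ is closed. Equivalently, $\partial(e^\varphi\iota_v\Omega)=0$ in flat local frames of $N$.
\item There is $\alpha\in H^0(X,\Omega^p_X\otimes N^*)$ with $\alpha(v)=1$. In particular $v$ has no zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $q=n-p$ and, in a flat unitary frame of $N$, $\vartheta=\iota_v\Omega$. The form $\Theta=i^{q^2}e^\varphi\vartheta\wedge\overline\vartheta$ is globally defined. When $\varphi$ is smooth,
\[
\ddb\Theta\wedge\omega_0^{p-1}
=c\,e^{-\varphi}\,|\partial(e^\varphi\vartheta)|^2\,\omega_0^n+\ddb\varphi\wedge\Theta\wedge\omega_0^{p-1}
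\]
with a constant $c>0$, and both terms are non-negative. In general, apply this locally to smooth plurisubharmonic functions $\varphi_\varepsilon$ decreasing to $\varphi$. In the limit, the left-hand side is a non-negative measure on $X$. Its mass is zero by Stokes' theorem, so it vanishes. As the $\varphi_\varepsilon$ are locally uniformly bounded above, $\partial(e^{\varphi_\varepsilon}\vartheta)\to0$ in $L^2_{\rm loc}$. Hence $\partial(e^\varphi\vartheta)=0$.

(2) For a $\bar\partial$-closed $(0,p)$-form $\beta$ with values in $N$, the number
\[
\int_X\beta(\overline v)\,\mu=\pm\int_X\beta\wedge\iota_{\overline v}\mu
\]
depends only on the Dolbeault class of $\beta$, by (1). For $\beta=\iota_v\omega_0^p$ it is a non-zero multiple of $\int_X|v|^2\mu>0$. The harmonic representative of this class is $\overline\alpha$ for some $\alpha\in H^0(X,\Omega_X^p\otimes N^*)$. So the holomorphic function $\alpha(v)$ is a non-zero constant, and we rescale $\alpha$.
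\end{proof}

\subsection{Flatness of the tangent sheaf}

\begin{prop}\label{P:flat}
Let $D\subset TX$ be a subsheaf with $c_1(D)=0$ which is either saturated or locally free. Then $D$ is an involutive subbundle and a direct summand of $TX$. If also $c_2(D)=0$, then $D$ is hermitian flat.
\end{prop}

\begin{proof}
Let $p\geq 1$ be the rank of $D$. The line bundle $N=(\det D)^*$ is hermitian flat, and the inclusion of $D$ gives a section $v$ as in Lemma \ref{L:multi}. Since $v$ has no zeros, $D$ is a subbundle. Writing locally $v=e_1\wedge\dots\wedge e_p$, we get a global projection $TX\to D$ by
\[
\xi\longmapsto\sum_j\alpha(e_1,\dots,e_{j-1},\xi,e_{j+1},\dots,e_p)\,e_j .
\]
A local holomorphic $1$-form $\lambda$ vanishing on $D$ satisfies $\lambda\wedge e^\varphi\iota_v\Omega=0$. Applying $\partial$ gives $d\lambda\wedge\iota_v\Omega=0$, so $D$ is involutive.

By Theorem \ref{T:inputs}(1), a saturated subsheaf $D'\subset D$ has non-positive degree. If the degree is zero then $c_1(D')=0$, because a positive current of mass zero vanishes. In that case $D'$ is a direct summand of $TX$, and hence of $D$. By induction on the rank $D$ is polystable, and Theorem \ref{T:inputs}(2) applies.
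\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
By Proposition \ref{P:flat}, $\F$ is smooth, $T\F$ is hermitian flat, and there is a holomorphic projection $\theta:TX\to T\F$. A holomorphic form with unitary flat coefficients on a compact K\"ahler manifold is closed. So $\ker\theta$ defines a smooth foliation $\F^\perp$, and on $\tX$ we can write $\theta=\sum dz_j\otimes e_j$, with $(e_j)$ a flat orthonormal frame and $z:\tX\to\C^r$ holomorphic.

We have $dz_j(e_k)=\delta_{jk}$. The brackets $[e_j,e_k]$ are thus killed by $\theta$, and being tangent to $\F$ they vanish. The $e_j$ are bounded for the complete metric $\omega_0$, so they generate a holomorphic action $(\tau_t)_{t\in\C^r}$ on $\tX$, with $z\circ\tau_t=z+t$. If $Y=z^{-1}(0)$, then $(t,y)\mapsto\tau_t(y)$ is the required isomorphism $\C^r\times Y\to\tX$. \qed

\medskip

In these coordinates $\Gamma$ acts by
\begin{equation}\label{E:action}
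\gamma(z,y)=(\rho(\gamma)z+b_\gamma,\ \gamma_Y(y)),\qquad \rho(\gamma)\in U(r),
\end{equation}
so that $\gamma\tau_t\gamma^{-1}=\tau_{\rho(\gamma)t}$. We use the same letter for an object on $X$ and its lift to $\tX$. For $v=e_1\wedge\dots\wedge e_r$, Lemma \ref{L:multi}(1) says that the density of $\mu$ in product coordinates is killed by every $\partial/\partial z_j$. This density is real, hence
\begin{equation}\label{E:measure}
\tau_t^*\mu=\mu\qquad\text{for all }t\in\C^r .
\end{equation}

\section{An invariant metric}\label{S:metric}

\subsection{Ko\l odziej's theorem}
Products of currents are taken in the sense of Bedford and Taylor. They are continuous under locally uniform convergence of potentials. The following statements hold for any measure $\mu\ge0$ with locally bounded density.

\begin{thm}\label{T:MA}
\begin{enumerate}
\item If $\mu(X)=\int_X\omega_0^n$, there is a unique positive current $T=\omega_0+\ddb u$ on $X$ with $u$ continuous and $T^n=\mu$ \cite{Kol98,Kol03}.
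\item If closed positive $(1,1)$-currents $T_1,\dots,T_n$ on an open subset of $\C^n$ have continuous potentials and satisfy $T_j^n\ge\mu$, then $T_1\wedge\dots\wedge T_n\ge\mu$ \cite{Kol03,Dinew}.
\end{enumerate}
\end{thm}

By (2), the condition $T^n\ge\mu$ is stable under convex combinations.

\subsection{Averaging along the leaves}
The translations $\tau_t$ need not descend to $X$, but their averages over balls do. For a form or current $S$ on $X$ put
\[
M_RS=\frac1{\operatorname{vol}\{|t|\le R\}}\int_{|t|\le R}\tau_t^*S\,dt .
\]
As $\rho$ is unitary, $M_RS$ is $\Gamma$-invariant and so is defined on $X$. Let $\xi_t$ be the real vector field with flow $(\tau_{st})_{s\in\R}$. Then $\tau_t^*\omega_0-\omega_0=d\int_0^1\tau_{st}^*(\iota_{\xi_t}\omega_0)\,ds$, and the average of these primitives is also $\Gamma$-invariant. Therefore $M_R\omega_0$ is cohomologous to $\omega_0$ on $X$.

\begin{lemma}\label{L:current}
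The solution $T=\omega_0+\ddb u$ of $T^n=\mu$ is invariant under every $\tau_t$.
\end{lemma}

\begin{proof}
By \eqref{E:measure}, $(\tau_t^*T)^n=\mu$ on $\tX$ for every $t$. Near a given point, and for $|t|\le R$, the current $\tau_t^*T$ has a potential $w\circ\tau_t$, with $w$ taken from a finite list of continuous local potentials of $T$. Taking Riemann sums, we see that $M_RT$ is a limit of convex combinations of the $\tau_t^*T$, with uniform convergence of local potentials. Hence $(M_RT)^n\ge\mu$.

Now $M_RT=M_R\omega_0+\ddb M_Ru$ is cohomologous to $\omega_0$. The two sides of the last inequality thus have the same mass, and so they are equal. By uniqueness, $M_RT=T$ for every $R$.

Consequently, for every positive test form $\chi$ on $\tX$, the continuous function $t\mapsto\langle\tau_t^*T,\chi\rangle$ has the mean value property on every ball of $\C^r$. It is a non-negative harmonic function, hence constant.
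\end{proof}

The current $T$ may be degenerate, but the boundedness of $u$ is enough for Brody's rescaling argument \cite{Brody}.

\begin{lemma}\label{L:bounded}
The numbers $C(t)=\sup_{\tX}\|d\tau_t\|_{\omega_0}$ are bounded independently of $t$.
\end{lemma}

\begin{proof}
We have $\|d\tau_t(\gamma x)\|=\|d\tau_{\rho(\gamma)^{-1}t}(x)\|$. Since $X$ is compact, $C(t)$ is finite, and it is invariant under $\rho(\Gamma)$. Suppose that $C_j=C(t_j)\to\infty$. After moving the $t_j$ by $\rho(\Gamma)$ and extracting a subsequence, we find points $x_j\to x$ in $\tX$ and unit vectors $a_j$ at $x_j$ with $|d\tau_{t_j}(a_j)|\ge C_j/2$. In a chart around $x$ put
\[
\delta_j(\zeta)=x_j+\zeta a_j/C_j,\qquad g_j=\pi\circ\tau_{t_j}\circ\delta_j .
\]
The maps $g_j$ are defined on discs exhausting $\C$, have uniformly bounded derivatives, and satisfy $|g_j'(0)|\ge1/2$. A subsequence converges to a non-constant holomorphic map $g:\C\to X$.

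Lemma \ref{L:current} says that $\tau_t^*\omega_0-\omega_0=\ddb(u-u\circ\tau_t)$. In particular $u-u\circ\tau_t$ is smooth, and pulling back by $\delta_j$ gives
\[
g_j^*\omega_0-\delta_j^*\omega_0=\ddb(u\circ\delta_j-u\circ g_j).
\]
The $\delta_j$ converge to a constant map and $u$ is continuous, so $g^*\omega_0=\ddb(-u\circ g)$. Thus $-u\circ g$ is a bounded subharmonic function on $\C$, and it is constant. Then $g^*\omega_0=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}
Lemma \ref{L:bounded}, applied to $t$ and $-t$, gives $C^{-1}\omega_0\le\tau_t^*\omega_0\le C\omega_0$ with $C$ independent of $t$. Cauchy's estimates for the equicontinuous maps $\pi\circ\tau_t$ bound all derivatives of the forms $\tau_t^*\omega_0$ on compact sets, uniformly in $t$. So along some sequence $R\to\infty$ the forms $M_R\omega_0$ converge smoothly to a K\"ahler form $\omega_1$ on $X$.

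The symmetric difference of a ball of radius $R$ and its translate by a fixed vector has volume $o(R^{2r})$. Hence $\omega_1$ is invariant under every $\tau_t$. Its restriction $\omega_Y$ to $\{z\}\times Y$ is then independent of $z$, and therefore invariant under every $\gamma_Y$. By \eqref{E:action},
\[
\omega=i\sum_j dz_j\wedge d\overline z_j+\omega_Y
\]
descends to $X$. \qed

\section{Structure theorem}\label{S:structure}

\subsection{Passing to a maximal foliation}
Among the subbundles of $TX$ which contain $T\F$ and have $c_1=c_2=0$, choose one of maximal rank. By Proposition \ref{P:flat} it is the tangent bundle of a foliation $\E$. We apply the previous sections to $\E$, so that $r$, $Y$, $\rho$, $\tau_t$ and $\omega$ now refer to $\E$.

The holomorphic isometries of $(Y,\omega_Y)$ form a Lie group $I$ acting properly on $Y$. Let $G\subset I$ be the closure of $\Gamma_Y=\{\gamma_Y:\gamma\in\Gamma\}$, let $A$ be its identity component, and let $\fa$ be its Lie algebra. We view the elements of $\fa$ as real vector fields on $Y$, or on $\tX$. They preserve $\omega$ and the complex structure $J$, and $\Gamma$ acts on $\fa$ by push-forward.

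Maximality is used only through the following observation.

\begin{lemma}\label{L:max}
Let $V\subset\fa\otimes\C$ be a $\Gamma$-invariant complex subspace. If the evaluation $\xi\mapsto\xi^{1,0}(y)$ is injective on $V$ for some $y\in Y$, then $V=0$.
\end{lemma}

\begin{proof}
Evaluation embeds the flat bundle $(\tX\times V)/\Gamma$ as a subsheaf $D$ of $T\E^\perp$. The real Chern classes of a flat bundle vanish. By Proposition \ref{P:flat}, $T\E\oplus D$ is then a subbundle of $TX$ with $c_1=c_2=0$. So $D=0$.
\end{proof}

\subsection{Nilpotency}
Zassenhaus' lemma \cite[Theorem 8.16]{Rag} states that every Lie group $L$ has a neighborhood $W$ of the identity with the following property: for any discrete subgroup $\Lambda\subset L$, the set $\Lambda\cap W$ lies in a connected nilpotent Lie subgroup. We combine it with homotheties, as in the classical proofs of the theorems of Bieberbach and Auslander \cite[Chapter VIII]{Rag}.

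\begin{lemma}\label{L:nilpotent}
The Lie algebra $\fa$ is nilpotent.
\end{lemma}

\begin{proof}
The group $\Gamma$ is discrete in $L=(\C^r\rtimes U(r))\times I$. Take $W=W_1\times W_2$, with $W_1\subset\C^r$ and $W_2\subset U(r)\times I$ open. Let $S$ be the set of $\gamma\in\Gamma$ with $(\rho(\gamma),\gamma_Y)\in W_2$. Conjugation by a homothety of $\C^r$ is an automorphism of $L$ which rescales $b_\gamma$ and fixes $(\rho(\gamma),\gamma_Y)$. A suitable one carries any given finite subset of $S$ into $W$. Hence $S$ generates a nilpotent group, of class at most $\dim L$.

Let $Q$ be the closure of the image of $\Gamma$ in $U(r)\times I$. The image of $S$ is dense in $Q\cap W_2$, so the identity component $Q^0$ is nilpotent. Since $U(r)$ is compact, $Q$ projects onto $G$, and therefore $Q^0$ projects onto $A$.
\end{proof}

\subsection{The orbits are symplectic}
If $\beta$ is a closed $A$-invariant $2$-form on $Y$, Cartan's formula gives
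\begin{equation}\label{E:cartan}
d\bigl(\beta(\eta,\xi)\bigr)=\iota_{[\xi,\eta]}\beta\qquad\text{for }\xi,\eta\in\fa .
\end{equation}

\begin{prop}\label{P:symplectic}
The algebra $\fa$ is abelian. The functions $\omega(\xi,\eta)$, for $\xi,\eta\in\fa$, are constant and define a $\Gamma$-invariant symplectic form on $\fa$. In particular a non-zero element of $\fa$ vanishes nowhere.
\end{prop}

\begin{proof}
We first claim that a $\Gamma$-invariant subspace $\fb\subset\fa$ with $\omega(\xi,\eta)\equiv0$ for all $\xi,\eta\in\fb$ is zero. For $\xi,\eta\in\fb$ we have
\[
(\xi+i\eta)^{1,0}=(\xi+J\eta)^{1,0},\qquad |\xi+J\eta|^2=|\xi|^2+|\eta|^2 .
\]
So the kernel $K_y\subset\fb\otimes\C$ of the evaluation at $y$ is stable under conjugation. On the open set where its dimension is minimal, $K_y$ depends holomorphically on $y$, and being real it is locally constant. Its elements then vanish on an open set, hence everywhere. Thus $K_y=0$ for general $y$, and Lemma \ref{L:max} proves the claim.

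If $\zeta$ lies in the center $\mathfrak z$ of $\fa$, its flow preserves all the functions $\omega(\eta,\xi)$. By \eqref{E:cartan}, $\omega([\xi,\eta],\zeta)\equiv0$. The claim gives $[\fa,\fa]\cap\mathfrak z=0$. A non-zero ideal of a nilpotent Lie algebra meets the center non-trivially, so $[\fa,\fa]=0$. By \eqref{E:cartan} again, the functions $\omega(\xi,\eta)$ are constant. The resulting form on $\fa$ is $\Gamma$-invariant, and its kernel is zero by the claim.
\end{proof}

\subsection{The orbits are complex}
The obstruction is a holomorphic bivector field on $X$, to which Lemma \ref{L:multi} applies.

\begin{prop}\label{P:complex}
The orbits of $A$ are complex submanifolds of $Y$.
\end{prop}

\begin{proof}
Choose a symplectic basis $(\xi_j,\eta_j)$ of $\fa$. The real bivector field $\Pi=\sum\xi_j\wedge\eta_j$ does not depend on this choice, so it is $\Gamma$-invariant. At each point, the image of the contraction with $\Pi$ is the tangent space to the orbit. It is therefore enough to prove that $\Pi$ is $J$-invariant, that is, that
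\[
\Pi^{2,0}=\sum_j\xi_j^{1,0}\wedge\eta_j^{1,0}\ \in H^0\bigl(X,\textstyle\bigwedge^2TX\bigr)
\]
vanishes.

Suppose it does not. Lemma \ref{L:multi} gives a holomorphic $2$-form $\alpha$ on $X$, necessarily closed, with
\[
\sum_j\alpha(\xi_j,\eta_j)=\alpha(\Pi^{2,0})=1 .
\]
For $x\in\tX$ the map $t\mapsto(\tau_t^*\alpha)_x$ is holomorphic. It is bounded because the $\tau_t$ are isometries, so it is constant. The restriction of $\alpha$ to $\{z\}\times Y$ is thus independent of $z$. It is then invariant under $\Gamma_Y$, and by continuity under $A$. By \eqref{E:cartan} the functions $\alpha(\xi,\eta)$ are constant for $\xi,\eta\in\fa$.

We can now define an endomorphism $\Phi$ of $\fa\otimes\C$, commuting with $\Gamma$, by
\[
\omega(\Phi\xi,\eta)=\alpha(\xi,\eta).
\]
Its trace is $2\sum\alpha(\xi_j,\eta_j)=2$, so it has a non-zero eigenvalue. The corresponding eigenspace $V\neq0$ is $\Gamma$-invariant. Let $\xi\in V$ satisfy $\xi^{1,0}(y)=0$ at some point $y$. Since $\alpha$ has type $(2,0)$, all the constants $\alpha(\xi,\eta)$ vanish. Hence $\Phi\xi=0$, and so $\xi=0$. This contradicts Lemma \ref{L:max}.
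\end{proof}

\subsection{Proof of Theorem \ref{T:3}}
By Propositions \ref{P:symplectic} and \ref{P:complex}, the abelian group $\C^r\times A$ acts locally freely on $\tX$ by holomorphic isometries, its orbits are complex, and it is normalized by $\Gamma$. The orbits define a smooth holomorphic foliation $\A$ on $X$ containing $\F$. Let $\psi$ be the representation of $\Gamma$ on the Lie algebra $\C^r\oplus\fa$.

By Selberg's lemma, a finitely generated linear group in characteristic zero has a torsion-free subgroup of finite index. After passing to a finite \'etale covering we may thus assume that $\psi(\Gamma)$ is torsion-free. This replaces $G$ by an open subgroup and does not change $A$. The maximality of $\E$ will not be used again.

\smallskip
\noindent\emph{The leaves of $\A$ are compact.}
Since $\Gamma_Y$ is dense in $G$ and $A$ is open, $G=\Gamma_YA$. The preimage in $\tX$ of a leaf of $\A$ is therefore of the form $\C^r\times Gy$. This is a closed submanifold, because $G$ acts properly. So the leaves of $\A$ are compact. They are the closures of the leaves of $\E$, and the fibers of the natural map
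\[
f:X\longrightarrow B=Y/G .
\]

\smallskip
\noindent\emph{The leaves of $\A$ are Abelian varieties.}
Let $Z$ be a leaf. A basis of $\C^r\oplus\fa$ gives local frames on $Z$ made of commuting Killing fields. Their scalar products are constant along $Z$, so they are parallel for the induced metric. Hence $Z$ is flat and its holonomy group is a subgroup of $\psi(\Gamma)$. By Bieberbach's theorem a compact flat manifold has finite holonomy, and so the holonomy of $Z$ is trivial. (Compare \cite[Theorem 1.10]{Kourganoff} for this step in a Riemannian setting.) Thus $Z$ is a complex torus, and it is projective because $X$ is. A projection $TX\to T\F$ restricts to a holomorphic endomorphism of the trivial bundle $TZ$, which must be constant. Its image is $T\F_{|Z}$, so $\F$ is linear on $Z$.

\smallskip
\noindent\emph{The map $f$ is a morphism of projective varieties.}
The stabilizers $G_y$ are compact and discrete, hence finite. Linearizing $G_y$ at $y$, we find a small $G_y$-invariant complex transversal $\Sigma$ to the orbit. By the slice theorem, $\Sigma/G_y$ is an open subset of the Hausdorff space $B$. These charts make $B$ a normal compact complex space, and $f$ is holomorphic and equidimensional. The fibers of such a map, with suitable multiplicities, form an analytic family of cycles \cite{Barlet}. We obtain an injective holomorphic map from $B$ to a Chow variety of $X$. A compact complex space which is finite over a projective variety is projective, and the theorem follows. \qed

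\subsection{A final remark}
Proposition \ref{P:complex} fails if the foliation is not maximal: the leaves of a linear foliation on an Abelian variety can be dense in real subtori which are not complex. The proofs above show that such a failure always exhibits a further flat subbundle of $TX$. This is why, once the foliation has been enlarged, topological closures suffice.

\end{document}
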